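\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\g}{\mathfrak g}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Jc}{\mathcal J}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Wc}{\mathcal W}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Osc}{\operatorname{Osc}}
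\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Primary ideals and oscillatory integrals]
{Primary ideals of nilpotent group algebras and the zeros of oscillatory integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the primary ideals in the group algebra $L^1(G)$ of a nilpotent
Lie group admit no semialgebraic description in terms of coadjoint orbits.
Let $N_\pi$ be the nilpotency degree of $\ker\pi/j(\pi)$. We determine all
primary ideals along a ray of orbits $t\Oc$ of a group of step five, and find
that $N_\pi$ drops exactly when $-t^{2/3}$ is a zero of the Airy function.
It follows that no algorithm computes the minimum of $N_\pi$ on a rational
affine subspace of $\g^*$. We also prove that, for every real polynomial $F$
of degree at least three with nonsingular leading form, the vanishing of
$\int e^{iF}$ is the condition for a fixed polynomial to belong to one of the
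spaces $\Pc^\pi_Q$ of Belti\c t\u a and Ludwig.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=\exp\g$ be a simply connected nilpotent Lie group, and let
$\pi\in\widehat G$ have Kirillov orbit $\Oc_\pi\subset\g^*$. The closed
twosided ideals of $L^1(G)$ with hull $\{\pi\}$ are called primary. They form
a lattice $\Ic^\pi$ with largest element $\ker\pi$ and a smallest element
$j(\pi)$. Ludwig \cite{Lu83b} proved that the algebra $\ker\pi/j(\pi)$ is
nilpotent. Its degree of nilpotency $N_\pi$ measures the failure of spectral
synthesis at $\pi$.

In the cases where $\Ic^\pi$ is known, it can be read from the orbit. If
$\Oc_\pi$ is flat then $N_\pi=1$ (see \cite{HL81}, and \cite{LMP13} for weighted
algebras). If $G$ has step three, the primary ideals correspond to the
translation invariant spaces of polynomials dominated by a weight
$\det(1+A(s)^2)^{1/4}$, where $A(s)$ is the quadratic form
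$X\mapsto\ell([X,[X,s]])$ and $\ell\in\Oc_\pi$ (see \cite{Lu83a} and
\cite[\S5]{BL16}). This condition is semialgebraic in $\ell$, and is unaffected
by a dilation of the orbit. For arbitrary step, Belti\c t\u a and Ludwig
\cite{BL16} showed that $\Ic^\pi$ is governed by a finite dimensional space of
polynomials $\Pc_Q^\pi$. They posed the problem of finding these spaces in step
$\ge4$, and of relating them to the geometry of $\Oc_\pi$.

In this paper we prove that a general solution of the kind known in step three
does not exist. We construct a group of step five and a linear form $\ell$, both
rational, and compute every primary ideal over the orbits $t\Oc_\ell$, $t>0$.
The outcome is that
\[
 N_{\pi_{t\ell}}=\begin{cases}4&\text{if }\Ai(-t^{2/3})=0,\\
 5&\text{otherwise,}\end{cases}
\]
where $\Ai$ is the Airy function (Theorem~\ref{airy}). Thus homothetic orbits of
one group can have non-isomorphic lattices of primary ideals, and no finite
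semialgebraic stratification of $\g^*$ makes $N_\pi$ constant on strata
(Corollary~\ref{nontame}). Since the zeros of $\Ai$ encode the integers, the
minimum of $N_\pi$ on a rational affine subspace of $\g^*$ is not computable
(Theorem~\ref{undec}).

We then show that the Airy integral is one case of a general phenomenon. For each
$n\ge1$ and $D\ge3$ there are a group $G$, a polynomial $P$ on $G$, and an affine
map $F\mapsto\ell_F$ from the polynomials of degree $\le D$ on $\R^n$ into
$\g^*$, such that
\[
 P\in\Pc_Q^{\pi_{\ell_F}}\iff\int_{\R^n}e^{iF(x)}\,dx=0
\]
whenever the part of $F$ of degree $D$ is nonsingular
(Theorem~\ref{universal}). Any description of the spaces $\Pc_Q^\pi$ therefore
contains a description of the zeros of all these integrals.

The link between nilpotent groups and polynomial phases is due to Howe
\cite{Ho77}, and the use of jets of the Fourier transform to du~Cloux
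\cite{dC87}; Section~\ref{slices} is an elementary case of the latter idea. As in
\cite{Lu83a}, a Heisenberg factor produces a weight. The new step is to choose
this weight so that it is small exactly along a curve of phases
$x\mapsto F(Tx)$, $T\to\infty$, and its translates. A bound over the whole group
then sees a single oscillatory integral, whose zeros would otherwise be hidden by
the neighbouring phases. The passage from zeros of an oscillating function to
Hilbert's tenth problem follows an idea of Richardson \cite{Ri68}.

Our results do not settle the case of step four. Nor do they say whether $N_\pi$
can be computed for a single rational orbit.

\subsection{Notations}
We write $\br r=\max(1,|r|)$. The relation $A\lesssim B$ means $A\le CB$, and
$A\asymp B$ means $A\lesssim B\lesssim A$. The constants may depend on the group
and on the representation. If a test function $\chi\in C_c^\infty$ is involved,
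they may also depend on bounds for its support and for finitely many of its
derivatives. The empty minor of a matrix is $1$.

We denote by $\Sc(G)$ the Schwartz algebra, and we put
$c_{\xi,\eta}(g)=(\pi(g)\xi\mid\eta)$ and $\check f(g)=f(g^{-1})$. For
$\ell\in\g^*$, the representation $\pi_\ell$ is induced by the character
$e^{i\ell}$ of a polarization. If the representation induced by $e^{i\ell}$ from a
subalgebra subordinate to $\ell$ is irreducible, then it is equivalent to
$\pi_\ell$ (see \cite{Ki62}).

\subsection{Ideals in $L^1(G)$}\label{ideals}
We use three results of Ludwig \cite{Lu80,Lu83a,Lu83b}, which are recalled in
\cite[\S1]{BL16}: the smallest ideal $j(\pi)$ exists, the space
$\Sc(G)\cap\ker\pi$ is dense in $\ker\pi$, and
$\overline{(\ker\pi)^k}=j(\pi)$ for large $k$. The least such $k$ is $N_\pi$.

If $\pi$ is trivial on a closed connected normal subgroup $M$, then $N_\pi$ is the
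same for $G$ and for $G/M$. Indeed, since $M$ is amenable, the kernel of
$L^1(G)\to L^1(G/M)$ has a bounded one-sided approximate identity \cite{Re68},
so it lies in every $\overline{(\ker\pi)^k}$.

\subsection{The spaces $V_\pi$ and $\Pc_Q^\pi$}\label{spaces}
These spaces are needed only in Section~\ref{phases}. Let $V_\pi$ be the space of
polynomials $p$ on $G$ such that $pc_{\xi,\eta}$ is bounded for all smooth vectors
$\xi,\eta$. The following facts are Theorems 2.1 and 2.6 of \cite{BL16}.
\begin{itemize}
\item[(V1)] If $\xi\neq0$ is a smooth vector and $p'c_{\xi,\xi}$ is bounded for
every twosided translate $p'$ of $p$, then $p\in V_\pi$.
\item[(V2)] If $p\in V_\pi$, then $pc_{\xi,\eta}\in j(\pi)^\perp$.
\end{itemize}
Let $Q=Q^*\in\Sc(G)$ be a maximal projection in the sense of \cite[\S3]{BL16}. We
only use that $\pi(Q)$ is the orthogonal projection onto the line spanned by a
smooth unit vector $\xi$. Then $\Pc_Q^\pi$ consists of the $p\in\Pc_0$ for which
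\[
 \check Q*(pc_{\xi,\xi})*\check Q\in\check Q*j(\pi)^\perp*\check Q.
\]
Here $\Pc_0$ is any sufficiently large finite dimensional translation invariant
space of polynomials. We take it to contain the polynomial under discussion.

\section{Ideals with hull $\{\pi\}$ along a slice}\label{slices}

\subsection{Slices}
We identify an integral operator with its kernel.

\begin{definition}
A \emph{slice} through $\pi$ is a family of unitary representations $\pi_y$ of $G$
on $L^2(\R^d)$, indexed by a finite dimensional real vector space $Y$, with
$\pi_0=\pi$ and with the following properties.
\begin{itemize}
\item[i)] A connected central subgroup $Z$ acts in all the $\pi_y$ by the same
character $\vartheta$.
\item[ii)] The formula $\Fc f(y)=\pi_y(f)$ defines a continuous surjection
$\Fc\colon\Sc(G)\to\Sc(Y\times\R^d\times\R^d)$, whose kernel consists of the $f$
with $\int_Zf(gz)\vartheta(z)\,dz=0$ for all $g\in G$.
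\end{itemize}
\end{definition}

Fix a slice. For a polynomial $b$ on $Y^*$ and $\xi,\eta\in\Sc(\R^d)$, define a
tempered distribution on $G$ by
\[
 c^b_{\xi,\eta}(f)=b(-i\partial_y)\,(\pi_y(f)\xi\mid\eta)\big|_{y=0}.
\]
Let $\Bc^\pi$ be the space of those $b$ for which all the $c^b_{\xi,\eta}$ belong
to $L^\infty(G)$. For $I\in\Ic^\pi$, let $\Bc_I$ be the space of those $b$ for
which they all belong to $I^\perp$. Finally, let $I_k$ be the ideal of all
$f\in\Sc(G)$ such that the $y$-derivatives of $\Fc f$ of order $<k$ vanish at
$y=0$.

\begin{lemma}\label{powers}
The closure of $I_k$ in $L^1(G)$ is $\overline{(\ker\pi)^k}$.
\end{lemma}

\begin{proof}
Since $I_1$ is dense in $\ker\pi$ and $I_1^k\subset I_k$, one inclusion is clear.

The space $\Fc I_k$ is the closed span of the functions $\varphi(y)A$, where $A$
is a Schwartz kernel of rank one and $\varphi\in C_c^\infty(Y)$ vanishes to order
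$k$ at $0$. Writing $\varphi=\sum_{|\alpha|=k}y^\alpha\varphi_\alpha$ with
$\varphi_\alpha\in C_c^\infty(Y)$, we see that these functions lie in
$\Fc(I_1^k)$. By the open mapping theorem, $I_1^k+\ker\Fc$ is dense in $I_k$.

It remains to consider $f\in\ker\Fc$. Let $e_j$ be the product of
$\overline\vartheta$ with the normalized Lebesgue measure of the ball of radius
$j$ in $Z$. Then $\|f*e_j\|_1\to0$, so $f*(\delta-e_j)^{*k}\to f$. The measure
$\delta-e_j$ is central and is annihilated by $\pi$, and $L^1(G)^k$ is dense in
$L^1(G)$. Hence $f*(\delta-e_j)^{*k}\in\overline{(\ker\pi)^k}$.
\end{proof}

\begin{proposition}\label{structure}
\begin{itemize}
\item[i)] If $c^b_{\xi,\eta}$ is bounded for one pair of nonzero vectors
$\xi,\eta\in\Sc(\R^d)$, then $b\in\Bc^\pi$.
\item[ii)] The map $I\mapsto\Bc_I$ is an order reversing bijection from $\Ic^\pi$
onto the set of nonzero translation invariant subspaces of $\Bc^\pi$.
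\item[iii)] We have $N_\pi=1+\max\{\deg b\mid b\in\Bc^\pi\}$.
\end{itemize}
\end{proposition}

\begin{proof}
For a polynomial $r$ on $Y$ and a Schwartz kernel $A$ of rank one, choose
$f_{r,A}\in\Sc(G)$ with $\pi_y(f_{r,A})=r(y)A$ near $y=0$. These functions,
together with any $I_k$, span a dense subspace of $\Sc(G)$. The Leibniz rule gives
\begin{equation}\label{leibniz}
 c^b_{\xi,\eta}(f_{r,A}*f*f_{r',A'})=c^{b'}_{A'\xi,A^*\eta}(f),
 \qquad b'=(rr')(-i\partial)\,b,
\end{equation}
and similar formulas hold for one-sided products. The operations
$\psi\mapsto\psi(f_1*\cdot*f_2)$ preserve $L^\infty(G)$ and $I^\perp$. This proves
i) and its analogue for $\Bc_I$. It also shows that $\Bc^\pi$ and $\Bc_I$ are
stable under differentiation, hence translation invariant. They contain $1$.

For nonzero $\xi,\eta$, the distribution $c^b_{\xi,\eta}$ vanishes on $I_k$ if and
only if $\deg b<k$. By Lemma~\ref{powers},
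\begin{equation}\label{filtration}
 \Bc_{\overline{(\ker\pi)^k}}=\{b\in\Bc^\pi\mid\deg b<k\}.
\end{equation}
Thus $\Bc^\pi=\Bc_{j(\pi)}$, and its elements have degree $<N_\pi$.

Let $I\in\Ic^\pi$, $\psi\in I^\perp$ and $k=N_\pi$, so that $\psi$ vanishes on
$I_k$. If $A=(\cdot\mid\eta)\alpha$ and $A'=(\cdot\mid\beta)\xi$, then
\[
 A\pi_y(f)A'=(\pi_y(f)\xi\mid\eta)\,(\cdot\mid\beta)\alpha.
\]
Hence $\psi(f_{r,A}*f*f_{r',A'})$ is a linear function of the $(k-1)$-jet of
$y\mapsto(\pi_y(f)\xi\mid\eta)$ at $0$. It therefore equals $c^b_{\xi,\eta}(f)$
for some $b$, and $b\in\Bc_I$. If now $f\in L^1(G)$ is annihilated by all the
$c^b_{\xi,\eta}$ with $b\in\Bc_I$, then $\psi$ vanishes on $L^1(G)*f*L^1(G)$ by
density, and so $\psi(f)=0$. Thus $I$ is the annihilator of these functionals, and
the map in ii) is injective.

Let $\Wc\neq0$ be a translation invariant subspace of $\Bc^\pi$, and let $I$ be
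the annihilator of the $c^b_{\xi,\eta}$ with $b\in\Wc$. Then
$j(\pi)\subset I\subset\ker\pi$, and $I$ is an ideal by the one-sided forms of
\eqref{leibniz} and density. Given $b\notin\Wc$, there is a polynomial $r$ with
$b(-i\partial)r(0)\neq0$ and $b'(-i\partial)r(0)=0$ for all $b'\in\Wc$. Then
$f_{r,A}\in I$, so $b\notin\Bc_I$. This proves ii). Finally iii) follows from ii)
and \eqref{filtration}.
\end{proof}

\begin{remark}\label{loewy}
The spaces \eqref{filtration} form the socle series of $\Bc^\pi$ as a module over
the differential operators with constant coefficients. Hence $N_\pi$ depends only
on the abstract lattice $\Ic^\pi$.
\end{remark}

\subsection{Products}

\begin{lemma}\label{product}
If $\pi\in\widehat G$ and $\pi'\in\widehat{G'}$ have slices, then so does the
representation $\pi\otimes\pi'$ of $G\times G'$, and
\[
 N_{\pi\otimes\pi'}-1=(N_\pi-1)+(N_{\pi'}-1).
\]
\end{lemma}

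\begin{proof}
The map $\Fc$ is integration against $\vartheta$ over $Z$, followed by an
isomorphism of Schwartz spaces. This property passes to completed tensor products,
so $(\pi_y\otimes\pi'_{y'})$ is a slice. By Proposition~\ref{structure}~i) we have
$\Bc^\pi\otimes\Bc^{\pi'}\subset\Bc^{\pi\otimes\pi'}$.

Conversely, let $\sum b_i\otimes b_i'\in\Bc^{\pi\otimes\pi'}$, where both families
are linearly independent. Then
$\sum c^{b_i}_{\xi,\eta}\otimes c^{b_i'}_{\xi',\eta'}$ is bounded. Integrate it in
the second variable against Schwartz functions biorthogonal to the
$c^{b'_i}_{\xi',\eta'}$. This gives $b_i\in\Bc^\pi$, and $b_i'\in\Bc^{\pi'}$ by
symmetry. Now apply Proposition~\ref{structure}~iii).
\end{proof}

\section{A class of semidirect products}\label{groups}

\subsection{The groups and their coefficients}
Let $\R^n$ act by unipotent linear maps $u\mapsto u^a$ on a finite dimensional
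real vector space $U$. Let $H=U\rtimes\R^n$, with product
$(u,a)(v,a')=(u+v^{-a},a+a')$. Each $e\in U^*$ defines a representation of $H$ on
$L^2(\R^n)$,
\[
 \tau_e(u,a)\phi(x)=e^{ip_u(x)}\phi(x-a),\qquad p_u(x)=e(u^x).
\]
It is irreducible if the polynomials $p_u$ separate the points of $\R^n$, which we
assume.

Let $\sigma\colon H\to Sp(W)$ be a unipotent representation on a symplectic space
$W$, and let $\HH=W\times\R$ be the Heisenberg group. Then
\[
 G=\HH\rtimes_\sigma H
\]
is a simply connected nilpotent Lie group. By Engel's theorem there is an
$H$-invariant Lagrangian subspace $L\subset W$. For $t\neq0$, let $\omega_t$ be
induced to $G$ by the character $e^{itz}$ of $(L\times\R)\rtimes H$, where $z$ is
the central coordinate of $\HH$. It extends the Schr\"odinger representation of
$\HH$ on $L^2(W/L)$. An element $h\in H$ acts by the linear substitution
$\sigma(h)^{-1}$ followed by multiplication by $e^{iq(h,\cdot)}$, where $q$ is a
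real polynomial.

The representation $\pi_{e,t}=\tau_e\otimes\omega_t$ of $G$ is irreducible, and is
induced by the character $e^{i(tz+e(u))}$ of $(L\times\R)\rtimes U$. It therefore
corresponds to the linear form $\ell_{e,t}=tz+e(u)$ on $\g$, which vanishes on
$W\oplus\R^n$ and is linear in $(e,t)$.

Define a weight $w$ on $H$ by letting $w(h)^2$ be the norm of $\sigma(h)$ on the
exterior algebra of $W$. It is submultiplicative, and
\[
 w(h)^2\asymp\det\big(1+\sigma(h)^\top\sigma(h)\big)^{1/2}
 \asymp\text{the largest modulus of a minor of }\sigma(h).
\]
The weight of a direct sum is equivalent to the product of the weights. We write
$w(u)=w(u,0)$.

The next lemma is the Gaussian case of the dispersive estimate for the metaplectic
representation (see \cite{CNT19}). Let $\gamma\in\Sc(W/L)$ be a Gaussian. Its
Wigner function is a multiple of $e^{-|v|^2}$ for a Euclidean norm on $W$.

\begin{lemma}\label{gauss}
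We have
$\sup_{g_0\in\HH}|(\omega_t(g_0h)\gamma\mid\gamma)|\asymp w(h)^{-1}$ for $h\in H$.
\end{lemma}

\begin{proof}
By Moyal's identity and the covariance of the Wigner function \cite{Fo89}, the
squared modulus of the coefficient is a constant multiple of
$\int_We^{-|v|^2-|\sigma(h)v+v_0|^2}\,dv$, where $v_0$ runs over $W$ as $g_0$ runs
over $\HH$. The maximum is attained at $v_0=0$, where the integral is a constant
multiple of $\det(1+\sigma(h)^\top\sigma(h))^{-1/2}$.
\end{proof}

For a polynomial $b$ on $U$ and $\chi\in C_c^\infty(\R^n)$, put
\[
 \Jc_b(u,\chi)=\int_{\R^n}b(u^x)\,e^{ip_u(x)}\chi(x)\,dx.
\]

\begin{proposition}\label{criterion}
Let $U$ be a translation invariant space of real polynomials on $\R^n$, with
$u^a=u(\cdot+a)$, which contains the space $U_1$ of affine functions. Assume that
$\sigma$ is trivial on the constants, and let $e(u)=tu(0)$ with $t\neq0$. Then
$\pi_y=\pi_{e+y,t}$, $y\in Y=(U/U_1)^*$, is a slice through $\pi=\pi_{e,t}$.

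If a polynomial $b$ on $U/U_1$ belongs to $\Bc^\pi$, then
\begin{equation}\label{test}
 |\Jc_b(u,\chi)|\lesssim w(u),\qquad u\in U,
\end{equation}
for every $\chi\in C_c^\infty(\R^n)$. Conversely, if \eqref{test} holds for all
products $\chi$ of test functions of one variable, then $b\in\Bc^\pi$.
\end{proposition}

\begin{proof}
Let $Z$ be the product of the centre of $\HH$ with the constants in $U$. For
$f\in\Sc(G)$ put $\Xi_f(h)=\int_\HH f(g_0h)\,\omega_t(g_0h)\,dg_0$. The Weyl
transform is an isomorphism of $\Sc(W)$ onto the Schwartz kernels. By the form of
$\omega_t(h)$, the map $f\mapsto\Xi_f$ is thus integration against $e^{itz}$,
followed by an isomorphism onto $\Sc(H\times W/L\times W/L)$. The operator valued
kernel of $\pi_y(f)$ at $(x,x')\in\R^n\times\R^n$ is
\[
 \int_Ue^{i(e+y)(u^x)}\,\Xi_f(u,x-x')\,du.
\]
The map which sends $(x,y)$ to the form $u\mapsto(e+y)(u^x)$ is a polynomial
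bijection of $\R^n\times Y$ onto the hyperplane $\{e'\in U^*\mid e'(1)=t\}$. Its
inverse is polynomial, since the values of $e'/t$ on the coordinate functions give
back $x$. Hence we have a slice.

Take $\xi=\phi\otimes\gamma$ and $\eta=\phi'\otimes\gamma$ with
$\phi,\phi'\in C_c^\infty(\R^n)$. For $g=g_0h$ and $h=(u,a)$ we have
\begin{equation}\label{coefficient}
 c^b_{\xi,\eta}(g)=\Jc_b\big(u,\phi(\cdot-a)\overline{\phi'}\big)\,
 (\omega_t(g)\gamma\mid\gamma).
\end{equation}
This vanishes unless $a$ lies in a compact set, on which $w(u,a)\asymp w(u)$. Both
assertions now follow from Lemma~\ref{gauss} and Proposition~\ref{structure}~i).
\end{proof}

\begin{example}\label{quadric}
Let $G_0=U_0\rtimes\R^2$, where $U_0$ is the dual of the space of polynomials of
degree $\le2$ on $\R^2$, with the action by translations. Regard a real symmetric
$2\times2$ matrix $S$ as a quadratic form, and let $\ell_S$ be equal to
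$u\mapsto u(S)$ on $U_0$ and to $0$ on $\R^2$. Then
\[
 N_{\pi_{\ell_S}}=2\ \text{ if }\det S\ne0,\qquad
 N_{\pi_{\ell_S}}=1\ \text{ if }\det S=0.
\]
This is a case of \cite{Lu83a}, and can be seen here as follows. If $S=0$, the
representation is trivial. If $S$ has rank $r\geq1$, it factors through
$U\rtimes\R^r$, where $\R^r=\R^2/\ker S$ and $U=\R S+U_1$. The proof of
Proposition~\ref{criterion}, with $\HH$ omitted and $w=1$, gives a slice for this
quotient. The integral $\int e^{i(sS+l)}\chi$ is $O(\br s^{-r/2})$ uniformly in
$l\in U_1$, and has exactly this order as $s\to\infty$ when $l=0$ and
$\chi(0)\ne0$. So $\Bc^\pi$ consists of the polynomials in $s$ of degree
$\le r/2$.
\end{example}

\subsection{Two weights}\label{weights}
We shall use direct sums of two kinds of representations $\sigma$.

\subsubsection*{Shears}
Let $\varrho$ be a unipotent representation of $\R^n$ on a space $X$, and let $A$
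be a linear map from $U$ to the symmetric bilinear forms on $X$, with
$A(u^a)=\varrho(a)^\top A(u)\varrho(a)$. On $W=X\oplus X^*$ put
\[
 \sigma_A(u,a)=\begin{pmatrix}1&0\\A(u)&1\end{pmatrix}
 \begin{pmatrix}\varrho(a)&0\\0&\varrho(-a)^\top\end{pmatrix}.
\]
The weight of $\sigma_A$ satisfies
\begin{equation}\label{shear}
 w(u)^2\asymp M(u):=\text{the largest modulus of a minor of }A(u).
\end{equation}

\subsubsection*{A Jordan block}
Let $s$ and $\lambda$ be $\R^n$-invariant linear forms on $U$, and let $J$ be the
nilpotent Jordan block of size four. Both $J$ and $J^3$ belong to the symplectic
Lie algebra of the form with matrix $((-1)^i\delta_{i+j,5})$. Put
\[
 \sigma_{s,\lambda}(u,a)=\exp\big(sJ+\tfrac1{12}\lambda J^3\big).
\]
This is a triangular Toeplitz matrix with entries $1$, $s$, $s^2/2$ and
$s^3/6+\lambda/12$. Its minors are homogeneous when $s$ has degree $1$ and
$\lambda$ has degree $3$. The upper right $2\times2$ minor is
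$s(s^3-\lambda)/12$. All the others have degree $\le3$, and they include
$s^3/6+\lambda/12$ and $s^3/3-\lambda/12$. Hence the weight of
$\sigma_{s,\lambda}$ satisfies
\begin{equation}\label{jordan}
 w(u)^2\asymp1+|s|^3+|\lambda|+|s|\,|\lambda-s^3|\asymp\br s^3d(u),
 \qquad d(u):=1+\frac{|\lambda-s^3|}{\br s^2}.
\end{equation}

\section{The minimal ideal and the Airy function}\label{airysection}

\subsection{A group of step five}
Let $n=4$, and let $U$ be the space of polynomials
\begin{equation}\label{U}
\begin{aligned}
 u={}&\tfrac13\lambda x_0^3+\mu x_0^2+\nu x_0+\lambda(x_1^2+x_2^4)+sx_3^4\\
 &+\sum_{i=2,3}(\alpha_ix_i^2+\beta_ix_i^3)+l(x_1,x_2,x_3),
\end{aligned}
\end{equation}
where $l$ is affine. It is translation invariant and has dimension $12$. The
coordinates on $U/U_1$ are $s,\lambda,\mu,\alpha_i,\beta_i$. Translation by $x$
fixes $s$ and $\lambda$, and replaces $\mu$ by $\mu+\lambda x_0$. Put
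\[
 A(u)=\begin{pmatrix}\nu+s&\mu\\\mu&\lambda\end{pmatrix},\qquad
 \varrho(a)=\begin{pmatrix}1&0\\a_0&1\end{pmatrix}.
\]
These data define a shear, because $(1,x_0)A(u)(1,x_0)^\top=\partial_0u+s$.

Let $G$ be the group given by $\sigma=\sigma_A\oplus\sigma_{s,\lambda}$. It has
dimension $25$ and rational structure constants. Its step is five, since $H$ has
step five and any product of four elements of the Lie algebra of $H$ vanishes on
$W=\R^4\oplus\R^4$. Let $\ell=z+u(0)\in\g^*$. Then
Proposition~\ref{criterion} applies to $\pi_{t\ell}$ for every $t\ne0$, with
\begin{equation}\label{airyweight}
 p_u=tu,\qquad w(u)^2\asymp M(u)\br s^3d(u).
\end{equation}

\begin{theorem}\label{airy}
For $t>0$ the space $\Bc^{\pi_{t\ell}}$ has dimension $13$. It is spanned by
\begin{equation}\label{twelve}
 1,\ s,\ s^2,\ \lambda,\ s\lambda,\ s^2\lambda,\ \lambda^2,\
 \mu,\ s\mu,\ s^2\mu,\ \lambda\mu,\ s\lambda\mu
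\end{equation}
and by
\[
 b_t=t^{1/3}\Ai(-t^{2/3})\,s^2\lambda\mu+i\Ai'(-t^{2/3})\,s\lambda^2.
\]
Consequently $N_{\pi_{t\ell}}=4$ if $\Ai(-t^{2/3})=0$, and $N_{\pi_{t\ell}}=5$
otherwise.
\end{theorem}

The last assertion follows from the first by Proposition~\ref{structure}~iii). The
two inclusions are proved in Lemmas~\ref{necessary} and~\ref{sufficient}.

Fix $t>0$. For $j=0,1$ consider the oscillatory integrals
\[
 a_j(\zeta)=\int_\R v^je^{it(v^3/3-\zeta v)}\,dv,
\]
that is,
\[
 a_0(\zeta)=2\pi t^{-1/3}\Ai(-t^{2/3}\zeta),\qquad
 a_1(\zeta)=-2\pi i\,t^{-2/3}\Ai'(-t^{2/3}\zeta).
\]
These functions are smooth and linearly independent, and have no common zero.
Moreover $|a_0|\lesssim1$ and $|a_1(\zeta)|\lesssim\br\zeta^{1/4}$ (see
\cite[Ch.~11]{Ol74}). After multiplication by a positive constant,
\begin{equation}\label{bt}
 b_t=a_0(1)\,s^2\lambda\mu-a_1(1)\,s\lambda^2.
\end{equation}

We give $s,\mu,\lambda$ the \emph{heights} $1,2,3$, and extend the height
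additively to monomials. Among the monomials of degree $\le2$ in $s$ and $\le1$ in
$\mu$, those of height $\le6$ are listed in \eqref{twelve}, and those of height
$7$ are $s^2\lambda\mu$ and $s\lambda^2$.

\subsection{Necessary conditions}
We use the fact that, for $k\geq2$ and $\psi\in C_c^\infty(\R)$,
\begin{equation}\label{monomial}
 T^{1/k}\int_\R e^{itTx^k}\psi(x)\,dx\longrightarrow c_k\psi(0)
 \quad\text{as }T\to+\infty,\qquad c_k\ne0
\end{equation}
(see \cite[Ch.~VIII]{St93}).

\begin{lemma}\label{necessary}
Every $b\in\Bc^{\pi_{t\ell}}$ is a linear combination of $b_t$ and the monomials
\eqref{twelve}.
\end{lemma}

\begin{proof}
Let $b\neq0$. Let $v=x_i^k$ be one of the monomials whose coefficient in \eqref{U}
is $\alpha_i$, $\beta_i$, $s$ or $\mu$. Let $m$ be the degree of $b$ in that
coefficient, and let $b_m$ be the corresponding leading coefficient. Suppose that
$b$ does not involve the coordinates of $U/U_1$ which occur in $v^x-v$. Then
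$b((u+Tv)^x)$ is a polynomial in $T$ with leading term $T^mb_m(u^x)$. Choose $u$
with $b_m(u)\ne0$, and choose $\chi\ge0$ with $\chi(0)=1$ and with small support.
By \eqref{monomial},
\[
 |\Jc_b(u+Tv,\chi)|\asymp T^{m-1/k}\qquad\text{for large }T.
\]

We compare this with \eqref{test} and \eqref{airyweight}. For $v=x_2^2$ and
$v=x_3^2$ the weight is constant in $T$, so $b$ does not involve the $\alpha_i$.
We may then take $v=x_2^3$ and $v=x_3^3$, and find that $b$ does not involve the
$\beta_i$. Next, $w(u+Tx_3^4)\lesssim T^{5/2}$, so $b$ has degree at most $2$ in
$s$. Finally $w(u+Tx_0^2)\lesssim T$, so $b$ has degree at most $1$ in $\mu$.

Let $k$ now be the largest height of a monomial of $b$, and let
$b'(s,\lambda)+b''(s,\lambda)\mu$ be the part of $b$ of height $k$. For $\kappa>0$
and $\zeta\in\R$, let $u_T$ have coordinates
\[
 s=\kappa T,\qquad\lambda=T^3,\qquad\nu=-\zeta T,
\]
all others being zero. Take a product $\chi$ of test functions equal to $1$ near
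$0$. The integrals in $x_1,x_2,x_3$ contribute $(c+o(1))T^{-5/2}$ with $c\ne0$.
Substituting $x_0=v/T$ in the remaining integral, we get
\begin{equation}\label{arc}
 \Jc_b(u_T,\chi)=c\,T^{k-7/2}
 \big(b'(\kappa,1)a_0(\zeta)+b''(\kappa,1)a_1(\zeta)+o(1)\big).
\end{equation}
The leading coefficient is nonzero for some $(\kappa,\zeta)$, and
$w(u_T)\lesssim T^4$. Hence $k\le7$.

For $\kappa=\zeta=1$ we have $\det A(u_T)=0$ and $d(u_T)=1$, so that
$w(u_T)\asymp T^3$. If $k=7$, then \eqref{arc} forces
$b'(1,1)a_0(1)+b''(1,1)a_1(1)=0$. Thus the part of height $7$ is a multiple of
\eqref{bt}.
\end{proof}

\subsection{Uniform estimates}

\begin{lemma}\label{sufficient}
The polynomial $b_t$ and the monomials \eqref{twelve} belong to
$\Bc^{\pi_{t\ell}}$.
\end{lemma}

\begin{proof}
We verify \eqref{test} for products of test functions. Put
\[
 \Delta=\det A(u),\qquad d_1=1+|\Delta|/\br\lambda,\qquad d_2=d(u),
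\]
so that $M(u)\gtrsim\br\lambda d_1$. By van der Corput's lemma, the integrals in
$x_1,x_2,x_3$ contribute $O(\br\lambda^{-3/4}\br s^{-1/4})$, uniformly in the
terms of lower order. By \eqref{airyweight} it is therefore enough to prove that
\begin{equation}\label{goal}
 |K_b|\lesssim\Omega:=\br\lambda^{5/4}\br s^{7/4}(d_1d_2)^{1/2},
\end{equation}
where, for $\chi\in C_c^\infty(\R)$,
\[
 K_b=\int_\R b(s,\lambda,\mu+\lambda x)\,
 e^{it(\lambda x^3/3+\mu x^2+\nu x)}\chi(x)\,dx.
\]

By continuity we may assume $\lambda=r^3\ne0$, with $r$ real. Write
$\chi(x)=\int e^{it\theta x}\widetilde\chi(\theta)\,d\theta$ with
$\widetilde\chi\in\Sc(\R)$. The substitution $x=-\mu/\lambda+v/r$ turns
$\mu+\lambda x$ into $r^2v$. It turns $\lambda x^3/3+\mu x^2+(\nu+\theta)x$ into
$v^3/3-\zeta_\theta v$ plus a constant, where
\[
 \zeta_\theta=\frac{\mu^2-\lambda(\nu+\theta)}{r^4}
 =\frac sr-\frac\Delta{r^4}-\frac\theta r.
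\]
For $b=b'(s,\lambda)+b''(s,\lambda)\mu$, Parseval's formula now gives
\begin{equation}\label{parseval}
 |K_b|\le\frac1{|r|}\int_\R
 \big|b'a_0(\zeta_\theta)+b''r^2a_1(\zeta_\theta)\big|\,
 |\widetilde\chi(\theta)|\,d\theta.
\end{equation}
Let $R=\max(\br s,\br\lambda^{1/3})$. From \eqref{parseval}, the bounds on $a_0$
and $a_1$, and the trivial bound on $K_1$, we obtain
\begin{equation}\label{rough}
\begin{aligned}
 |K_1|&\lesssim\br\lambda^{-1/3},\\
 |K_\mu|&\lesssim\br\lambda^{1/3}+|\lambda s|^{1/4}+|\Delta|^{1/4}
 \lesssim(\br\lambda Rd_1)^{1/4}.
\end{aligned}
\end{equation}

\emph{Case 1: $|s|<1$ or $|\lambda-s^3|>|s|^3/2$.} Here
$\br s^2d_2\gtrsim R^3$, so
\[
 \Omega\gtrsim\br\lambda^{5/4}\br s^{3/4}R^{3/2}d_1^{1/2}.
\]
If $b$ is a monomial dividing $s^2\lambda\mu$, then \eqref{rough} gives
\[
 |K_b|\lesssim\br s^2\br\lambda^{5/4}(Rd_1)^{1/4}\lesssim\Omega.
\]
If $b$ is a monomial dividing $s\lambda^2$, then
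\[
 |K_b|\lesssim\br s\br\lambda^{5/3}
 =\br\lambda^{5/4}\br s^{3/4}\cdot\br\lambda^{5/12}\br s^{1/4}\lesssim\Omega.
\]
This covers the monomials \eqref{twelve} and both terms of $b_t$.

\emph{Case 2: $|s|\ge1$ and $|\lambda-s^3|\le|s|^3/2$.} Here $r/s\asymp1$ and
$\Omega\asymp|s|^{11/2}(d_1d_2)^{1/2}$. Moreover
\[
 |r/s-1|+|\zeta_\theta-1|\lesssim\varepsilon_\theta
 :=\frac{d_1d_2\br\theta}{|s|}.
\]
For a monomial \eqref{twelve} of height $k\le6$, \eqref{parseval} gives
$|K_b|\lesssim|s|^{k-1}(d_1d_2)^{1/4}\lesssim\Omega$. For $b_t$, in the form
\eqref{bt}, the expression inside the modulus in \eqref{parseval} is
\[
 s^2r^5\Big(a_0(1)a_1(\zeta_\theta)-\frac rs\,a_1(1)a_0(\zeta_\theta)\Big).
\]
The bracket vanishes when $\zeta_\theta=r/s=1$. It is therefore
$O(\varepsilon_\theta)$ if $\varepsilon_\theta\le1$, and it is
$O(\varepsilon_\theta^{1/4})$ if $\varepsilon_\theta\ge1$. In both cases it is
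$O(\varepsilon_\theta^{1/2})$. Hence
\[
 |K_{b_t}|\lesssim|s|^6\big(d_1d_2/|s|\big)^{1/2}\asymp\Omega.
\]
This proves \eqref{goal}, and completes the proof of Theorem~\ref{airy}.
\end{proof}

\begin{corollary}\label{nontame}
For this group $G$ there are $t,t'>0$ such that the lattices of primary ideals
attached to the orbits $t\Oc_\ell$ and $t'\Oc_\ell$ are not isomorphic. The
function $\ell'\mapsto N_{\pi_{\ell'}}$ on $\g^*$ is not semialgebraic, and is not
definable in any o-minimal expansion of the real field.
\end{corollary}

\begin{proof}
The set $\Tc=\{t>0\mid\Ai(-t^{2/3})=0\}$ is infinite and discrete. Apply
Theorem~\ref{airy} and Remark~\ref{loewy}.
\end{proof}

\section{The degree $N_\pi$ and Hilbert's tenth problem}

Let $t_1<t_2<\cdots$ be the elements of $\Tc$. The asymptotics of the zeros of the
Airy function \cite[Ch.~11]{Ol74} give
\begin{equation}\label{zeros}
 t_j=c\,(j-\tfrac14)+O(1/j),\qquad c=3\pi/2=4.71\ldots
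\end{equation}

\begin{lemma}\label{integers}
From a nonconstant $\Theta\in\Z[X_1,\dots,X_m]$ one can compute finitely many
strict polynomial inequalities over $\Q$, defining a set
$\Sigma\subset(0,\infty)^{m+2}$, such that $\Sigma$ meets $\Tc^{m+2}$ if and only
if $\Theta$ has a zero in positive integers.
\end{lemma}

\begin{proof}
By \eqref{zeros} there is an integer $C_0\ge1$ with the following property. If
$t_j>C_0$, then $4<t_{j+1}-t_j<5$, and for every $k\ge1$ the number
$X=(t_{j+k}-t_j)/(t_{j+1}-t_j)$ satisfies $|X-k|\le C_0X/t_j$.

Let $D$ be the degree of $\Theta$, and let $\|\Theta\|$ be the sum of the moduli
of its coefficients. For a point $(t,t',\tau_1,\dots,\tau_m)$ put
$X_i=(\tau_i-t)/(t'-t)$, and define $\Sigma$ by
\begin{gather*}
 t>C_0,\qquad4<t'-t<5,\qquad\tau_i>t,\\
 \Theta(X)^2<\tfrac14,\qquad
 t>C_0D\|\Theta\|\big(2\textstyle\sum_iX_i\big)^D.
\end{gather*}
The denominators are positive and can be cleared.

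At a point of $\Sigma\cap\Tc^{m+2}$ we have $t=t_j$, $t'=t_{j+1}$ and
$\tau_i=t_{j+k_i}$ with $k_i\ge1$. The last inequality and the mean value theorem
give $|\Theta(X)-\Theta(k)|<1/2$. Hence the integer $\Theta(k)$ is zero.
Conversely, if $\Theta(k)=0$, the point
$(t_j,t_{j+1},t_{j+k_1},\dots,t_{j+k_m})$ lies in $\Sigma$ for large $j$.
\end{proof}

\begin{theorem}\label{undec}
There is no algorithm which, given a nilpotent Lie algebra $\g$ of step five with
rational structure constants and a rational affine subspace
$\mathfrak a\subset\g^*$, computes
\[
 \min\{N_{\pi_{\ell'}}\mid\ell'\in\mathfrak a\}.
\]
\end{theorem}

\begin{proof}
Let $\Theta$ and $\Sigma\subset(0,\infty)^n$, $n=m+2$, be as in
Lemma~\ref{integers}. An inequality $f>0$ holds if and only if $fv^2=1$ for some
real $v$, and products can be expressed by sums and squares. By adding variables we
can thus write $\Sigma$ as the projection, on the first $n$ coordinates, of the
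real solution set of a finite system of equations in $v=(v_1,\dots,v_p)$. Each
equation has the form $l(v)=0$, with $l$ rational and affine, or the form
$v_k=v_i^2$. So the system reads $\det S_j(v)=0$, $1\le j\le q$, where each
$S_j(v)$ is one of the matrices
\[
 \begin{pmatrix}1&0\\0&l(v)\end{pmatrix},\qquad
 \begin{pmatrix}1&v_i\\v_i&v_k\end{pmatrix}.
\]

Take $G$ and $\ell$ from Section~\ref{airysection}, and $G_0$ from
Example~\ref{quadric}. For the group $G^n\times G_0^{4nq}$, let $\mathfrak a$ be
the image of the affine map
\[
 v\longmapsto\big(v_1\ell,\dots,v_n\ell,\ \ell_{S_1(v)},\dots,\ell_{S_q(v)}\big),
\]
in which each $\ell_{S_j(v)}$ is repeated $4n$ times. Every factor of the
corresponding representation $\pi$ is trivial, or has a slice after passing to a
quotient group. By \S\ref{ideals} and Lemma~\ref{product}, the number $N_\pi-1$ is
additive over the factors.

If some $\det S_j(v)$ is nonzero, then $N_\pi\ge4n+1$. Otherwise
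$(v_1,\dots,v_n)\in\Sigma$, and Theorem~\ref{airy} gives $N_\pi\ge3n+1$, with
equality exactly when $v_1,\dots,v_n\in\Tc$. Thus the minimum is $3n+1$ if and
only if $\Theta$ has a zero in positive integers. No algorithm decides the latter
property, by the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Ma93}.
\end{proof}

\section{Arbitrary polynomial phases}\label{phases}

\subsection{Complete oscillatory integrals}
Fix $n\ge1$ and $D\ge3$. We call a real polynomial $F$ of degree $D$ on $\R^n$
\emph{nonsingular} if its leading form $F_D$ has no real critical point other than
$0$. For such an $F$ we write $\Osc(F)=\int_{\R^n}e^{iF(x)}\,dx$. The next lemma
defines this integral.

\begin{lemma}\label{osc}
Let $F$ be nonsingular. There is a smooth function $\kappa\mapsto\Osc(\kappa F)$
on $\R\setminus\{0\}$ such that
\[
 \Big|\int_{\R^n}e^{i\kappa F(v)}\psi(\epsilon v)\,dv-\psi(0)\Osc(\kappa F)\Big|
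 \le C_F|\epsilon|\,\|\psi\|_{C^{n+1}}
\]
for all $\psi\in C_c^\infty(\R^n)$, $0<|\epsilon|\le1$ and
$1/2\le|\kappa|\le2$. Moreover $\Osc(-F)=\overline{\Osc(F)}$.
\end{lemma}

\begin{proof}
Outside a ball, the vector field $\nabla F/|\nabla F|^2$ and all its derivatives
are $O(|v|^{-2})$. Cut off this ball smoothly and integrate by parts $n+1$ times
along the field. This extends $h\mapsto\int e^{i\kappa F}h$ to a functional which
is bounded by
\[
 C_F\sup\{\br v^{-1}|\partial^\alpha h(v)|\mid v\in\R^n,\ |\alpha|\le n+1\}.
\]
Let $\Osc(\kappa F)$ be its value at $h=1$, and apply the bound to
$h(v)=\psi(\epsilon v)-\psi(0)$. Further integrations by parts give smoothness in
$\kappa$. The last assertion follows by complex conjugation.
\end{proof}

\subsection{A universal group}
Let $U$ be the dual of the space of real polynomials of degree $\le2D$ in the
variables $(\epsilon,a)\in\R\times\R^n$. Let $\R^n$ act by
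$u^x(f)=u(f(\epsilon,a-x))$. The linear forms
\[
 q=u(1),\qquad s=u(\epsilon^{D-1}),\qquad\lambda=u(\epsilon^{D-3})
\]
are invariant. On the space $X$ of polynomials of degree $\le D$, with its basis
of monomials, consider the moment matrix $A(u)(f,f')=u(ff')$. It defines a shear,
with $\varrho(x)f=f(\epsilon,a-x)$.

Put $m=D(n+1)$, and let $G$ be the group of Section~\ref{groups} given by the sum
of $2m$ copies of $\sigma_A\oplus\sigma_{s,\lambda}$. It has rational structure
constants and depends only on $n$ and $D$. By \eqref{shear} and \eqref{jordan},
\begin{equation}\label{bigweight}
 w(u)\asymp\big(\br q\br s^3\delta\big)^m,\qquad
 \delta:=\frac{M(u)}{\br q}\,d(u),
\end{equation}
and both factors of $\delta$ are at least $1$. The forms $q$ and $s$ extend to
homomorphisms $G\to\R$, and we put
\[
 P=q^ms^{3m+n+1}.
\]
For a polynomial $F$ of degree $\le D$, let
$\Phi(\epsilon,x)=\epsilon^DF(x/\epsilon)$ be its homogenization. Define
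\[
 e_F(u)=u(\Phi(\epsilon,-a)),\qquad\ell_F=\ell_{e_F,1}.
\]
The map $F\mapsto\ell_F$ is affine, rational and injective.

\begin{theorem}\label{universal}
Let $F$ be nonsingular and let $\pi=\pi_{\ell_F}$. The following are equivalent:
\begin{itemize}
\item[i)] $\int_{\R^n}e^{iF(x)}\,dx=0$;
\item[ii)] $P\in V_\pi$;
\item[iii)] $P\in\Pc_Q^\pi$.
\end{itemize}
\end{theorem}

The phases of $\tau_{e_F}$ are $p_u(x)=u(\Phi(\epsilon,x-a))$. They include all
translates of $F_D$. These separate points, because $F_D$ is not invariant under
any nonzero translation. Hence $\pi=\pi_{e_F,1}$. The theorem rests on the
following estimate.

\begin{lemma}\label{key}
For $u\in U$ and $\chi\in C_c^\infty(\R^n)$ we have
\[
 \br s^{n+1}|\Jc_1(u,\chi)|\lesssim\delta^m+\br s\,|\Osc(F)|.
\]
\end{lemma}

\begin{proof}
Let $C_1$ be a large constant. If $|s|\le C_1\delta^D$, the estimate is trivial. So
assume that $\eta:=\delta^D/|s|<1/C_1$. All minors of $A(u)$, and in particular its
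entries, are bounded by $\delta\br q$. Since $s$ is an entry, we have $|q|>1$.

Put $\epsilon_0=u(\epsilon)/q$ and $a_0=u(a)/q\in\R^n$. All their coordinates are
bounded by $\delta$. Let $\zeta$ be one of the variables $\epsilon,a_i$, let
$\zeta_0=u(\zeta)/q$, and let $f$ be a nonconstant monomial of degree $<D$. The
bound for the minor $q\,u(\zeta f)-u(\zeta)u(f)$ gives
$|u(\zeta f)-\zeta_0u(f)|\le\delta$. By induction on the degree,
\begin{equation}\label{moments}
 u(f)=qf(\epsilon_0,a_0)+O(\delta^D)
\end{equation}
for every monomial $f$ of degree $\le D$.

We also have $|\lambda-s^3|\le\delta s^2$. Applying \eqref{moments} to
$\epsilon^{D-1}$ and $\epsilon^{D-3}$, we get
\[
 q\epsilon_0^{D-1}=s(1+O(\eta)),\qquad q\epsilon_0^{D-3}=s^3(1+O(\eta)).
\]
For $C_1$ large enough it follows that $|\epsilon_0s|=1+O(\eta)$, and that
$\kappa=q\epsilon_0^D$ satisfies $|\kappa|=1+O(\eta)$. By \eqref{moments} again,
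\[
 p_u(x)=\kappa F\big((x-a_0)/\epsilon_0\big)+E(x),
\]
where $E$ is a real polynomial of degree $\le D$ with coefficients $O(\delta^D)$.

Let $\psi=(\chi e^{iE})(a_0+\cdot)$. Then $|\psi(0)|\lesssim1$ and
$\|\psi\|_{C^{n+1}}\lesssim\delta^m$. By Lemma~\ref{osc},
\[
 |\Jc_1(u,\chi)|
 =|\epsilon_0|^n\Big|\int_{\R^n}e^{i\kappa F(v)}\psi(\epsilon_0v)\,dv\Big|
 \lesssim|s|^{-n}\Big(|\Osc(\kappa F)|+\frac{\delta^m}{|s|}\Big).
\]
The same lemma gives $|\Osc(\kappa F)|\le|\Osc(F)|+O(\eta)$, and the estimate
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{universal}]
Formula \eqref{coefficient} with $b=1$ holds for the ordinary coefficients of
$\pi$. The translates of a monomial in $q$ and $s$ are linear combinations of its
divisors. By Lemma~\ref{gauss} and (V1), the monomial $q^is^j$ therefore lies in
$V_\pi$ as soon as
\begin{equation}\label{monotest}
 \br q^i\br s^j|\Jc_1(u,\chi)|\lesssim w(u).
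\end{equation}
Since $\br s\le\delta\br q$, Lemma~\ref{key} gives
\[
 \br s^{n+1}|\Jc_1(u,\chi)|\lesssim\delta^m\min(\br s,\br q).
\]
By \eqref{bigweight}, every proper divisor of $P$ thus lies in $V_\pi$, whatever
the value of $\Osc(F)$. If $\Osc(F)=0$, then Lemma~\ref{key} gives
\eqref{monotest} for $P$ itself. So i) implies ii).

Assume ii). By \eqref{coefficient} and Lemma~\ref{gauss} we have
$|P(u)\Jc_1(u,\chi)|\lesssim w(u)$. Take $u_T(f)=T^Df(1/T,0)$ with $T\ge1$. Then
$q=T^D$, $s=T$ and $\lambda=T^3$. The matrix $A(u_T)$ has rank one and largest
entry $q$, so $\delta=1$. Moreover $p_{u_T}(x)=F(Tx)$. If $\chi(0)=1$, then
Lemma~\ref{osc} gives
\[
 \frac{|P(u_T)\Jc_1(u_T,\chi)|}{w(u_T)}\asymp T^{n+1}|\Jc_1(u_T,\chi)|
 =T|\Osc(F)|+O(1).
\]
Letting $T\to\infty$ we obtain i).

By (V2), ii) implies iii). Conversely, expanding $P$ on a product of three group
elements, we find that
\[
 \check Q*(Pc_{\xi,\xi})*\check Q=Pc_{\xi,\xi}+\sum_iP_ic_{\xi_i,\eta_i},
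\]
where the sum is finite, the $P_i$ are proper divisors of $P$, and the
$\xi_i,\eta_i$ are smooth vectors. The sum is bounded by the first part of the
proof. If iii) holds, the left-hand side is bounded too. Then $Pc_{\xi,\xi}$ is
bounded, and (V1) gives ii).
\end{proof}

\end{document}
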